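\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\K{{\mathbb K}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\I{{\mathcal I}}
\def\cB{{\mathcal B}}
\def\bF{{\mathbf F}}
\def\bT{{\mathbb T}}
\def\e{{\mathbf e}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[The Rees Algebra of a monomial almost complete intersection]{The Rees Algebra of an Artinian monomial almost complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the minimal multigraded free resolution of the Rees Algebra of every ideal generated by powers of the variables and one further monomial, in any number of variables and over any field. The Betti numbers are expressed through small complexes built from quotients and remainders of the exponents. Under an arithmetic condition, satisfied by all proper monomial parametrizations of plane curves, they are products of binomial coefficients and the resolution is defined over the integers. We also show that no characteristic-free answer exists in general: the homology of every finite simplicial complex occurs among these Betti numbers.
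\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The moving curves and surfaces which follow a rational parametrization are the equations of the Rees Algebra of its base ideal, see \cite{Cox08}. There are few families for which one knows these equations together with all their syzygies. One of them is that of monomial plane curves, for which Cortadellas Ben\'itez and D'Andrea \cite{CD15} read the minimal free resolution from a slow version of the Euclidean Algorithm. In this paper we treat the same problem in every dimension, that is, for the maps
$$
\PP^{n-1}_\K\to\PP^n_\K,\qquad (t_1:\dots:t_n)\mapsto\big(t_1^d:\dots:t_n^d:t_1^{b_1}\cdots t_n^{b_n}\big),
$$
where $\K$ is any field. The generators of the base ideal need not have the same degree, so we work with
\begin{equation}\label{ideal}
\I=\langle T_1^{a_1},\dots,T_n^{a_n},\,T_1^{b_1}\cdots T_n^{b_n}\rangle\subset R=\K[T_1,\dots,T_n],
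\end{equation}
where $0\le b_i<a_i$ and at least two of the $b_i$ are positive. These are all the monomial ideals of finite colength with $n+1$ minimal generators. We regard $\Rees(\I)=\bigoplus_{k\geq0}\I^kZ^k$ as a module over $S=R[X_1,\dots,X_n,W]$ through the map of $R$-algebras
$$
\Phi_0:S\to\Rees(\I),\qquad X_i\mapsto T_i^{a_i}Z,\quad W\mapsto T^bZ .
$$

Let us illustrate the results with the surface given by $\I=\langle T_1^7,T_2^7,T_3^7,T_1T_2^2T_3^4\rangle$. By Theorems \ref{main} and \ref{closed}, the minimal free resolution is
\begin{equation}\label{seven}
0\to S^{12}\to S^{38}\to S^{40}\to S^{15}\to S\stackrel{\Phi_0}{\to}\Rees(\I)\to0,
\end{equation}
and the basis elements are distributed as follows according to their degree $k$ in $X_1,X_2,X_3,W$:
$$
\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&7\\ \hline
S^{15}&6&2&3&1&1&1&1\\
S^{40}&3&9&8&6&4&4&6\\
S^{38}&0&4&7&8&5&5&9\\
S^{12}&0&0&1&3&2&2&4
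\end{array}
$$
The fifteen equations are the three binomials $T_i^7X_j-T_j^7X_i$ and
$$
\begin{array}{ll}
T_1^6W-T_2^2T_3^4X_1,& T_1^4T_3^2W^3-T_2^6X_1X_3^2,\\
T_2^5W-T_1T_3^4X_2,& T_2T_3^2W^3-T_1^3X_2X_3^2,\\
T_3^3W-T_1T_2^2X_3,& T_1^3W^4-T_2T_3^2X_1X_2X_3^2,\\
T_1^5W^2-T_2^4T_3X_1X_3,& T_1^2T_3W^5-T_2^3X_1X_2X_3^3,\\
T_2^3W^2-T_1^2T_3X_2X_3,& T_1T_2^2W^6-T_3^3X_1X_2^2X_3^3,\\
T_1^4T_2W^3-T_3^5X_1X_2X_3,\qquad& W^7-X_1X_2^2X_3^4.
\end{array}
$$
All of this comes from dividing the multiples of $(1,2,4)$ by $7$, as we explain in Section \ref{examples}. The same is true of any ideal \eqref{ideal} in which the fractions $b_i/a_i$ have the same reduced denominator. For arbitrary exponents the Betti numbers involve the homology of some complexes on at most $n$ vertices, and Theorem \ref{field} shows that this cannot be avoided.

For $n=2$ the resolution is known. The kernel of $\Phi_0$ is then a lattice ideal of codimension two, a class resolved by Peeva and Sturmfels \cite{PS98}, and the arithmetic description of \cite{CD15} was extended to arbitrary exponents by Iglesias, Orth, S\'aenz-de-Cabez\'on and Seiler \cite{IOSS24}. For $n\geq3$, earlier work concerns the equations and the depth. Simis and Toh\u{a}neanu \cite{ST15} and Burity, Simis and Toh\u{a}neanu \cite{BST16} found the equations, and a resolution by iterated mapping cones, when all the $a_i$ are equal and all the $b_i$ are equal. Lin and Shen \cite{LS21} gave a Gr\"obner basis of $\ker(\Phi_0)$ for every ideal \eqref{ideal}, and proved the conjecture of Vasconcelos \cite[Conjecture 4.15]{HSV13} that the resolution has length at most $n+1$. Recently Ramirez \cite{Ram26} gave an algorithm which produces minimal generators of $\ker(\Phi_0)$. To our knowledge, the higher Betti numbers were not known for $n\geq 3$ outside of particular examples.

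Our starting point is the Gr\"obner basis of Lin and Shen. We combine it with the squarefree divisor complexes studied by Bruns and Herzog \cite{BH97}, and with the algebraic discrete Morse theory of Sk\"oldberg \cite{Sko06} and of J\"ollenbeck and Welker \cite{JW09}. There are constructions of minimal resolutions which apply to all toric rings \cite{Tch19,LMO22}, and our formula for the maps is of the same kind as theirs. They take as input the homology of a simplicial complex in each degree, and determining this homology for $\Rees(\I)$ is the main task here. It is also known that Betti numbers of general semigroup rings may depend on the field, see \cite{BH97}. The point of Theorem \ref{field} is that this happens within the family \eqref{ideal}.

The paper is arranged as follows. Section \ref{setup} contains the notation and the main statements. In Section \ref{arith} we study the numerical function which replaces the Euclidean Algorithm, and in Section \ref{morse} we recall what we need about matchings. In Section \ref{GB} we use the Gr\"obner basis to simplify the squarefree divisor complexes. Theorems \ref{main}, \ref{closed} and \ref{maps} are proven in Section \ref{minimal}, and Theorem \ref{field} in Section \ref{char}. Section \ref{examples} is devoted to examples, including the case of plane curves.

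\section{Statement of the Main Results}\label{setup}

Let $\I$ be as in \eqref{ideal}. We write $\N=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$, and order $\N^n$ componentwise. For $\alpha\in\N^n$ we set $|\alpha|=\sum_i\alpha_i$ and $\supp(\alpha)=\{i:\alpha_i>0\}$. Let $\e_1,\dots,\e_n$ be the unit vectors, and for $E\subset[n]$ put $\e_E=\sum_{i\in E}\e_i$ and $a_E=\sum_{i\in E}a_i\e_i$. Finally, set
$$
B=\supp(b),\qquad d_i=a_i/\gcd(a_i,b_i).
$$
The map $\Phi_0$ is homogeneous for the $\Z^n\times\Z$-grading given by
$$
\deg T_i=(\e_i,0),\qquad \deg X_i=(a_i\e_i,1),\qquad \deg W=(b,1),\qquad \deg Z=(0,1).
$$

For $\alpha\in\N^n$ and $j\geq0$ we divide each $\alpha_i+jb_i$ by $a_i$, and record the quotients and the places where the remainder is zero:
$$
h_j(\alpha)=\sum_{i=1}^n\Big\lfloor\frac{\alpha_i+jb_i}{a_i}\Big\rfloor-j,\qquad
E_j(\alpha)=\{i\in\supp(\alpha):\ a_i\mid \alpha_i+jb_i\}.
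$$
The resolution is governed by the nonincreasing function
$$
\kappa(\alpha)=\min\{j\geq1:\ h_j(\alpha)\geq0\}\in\{1,2,\dots\}\cup\{\infty\}.
$$
We denote by $r$ its largest finite value. By Lemma \ref{basic}, $2\le r\le\lcm(d_1,\dots,d_n)$.

Two kinds of objects index the summands of the resolution. A \emph{pair} is an element $(\alpha,k)$ with $\alpha\in\N^n$ and $k\geq1$, and its \emph{degree} is $(\alpha+kb,k)$. We attach to it the complex of $\K$-vector spaces $C(\alpha,k)$ with basis
$$
\{F\subset\supp(\alpha):\ \kappa(\alpha-\e_F)=k\},
$$
in which $F$ has homological degree $|F|$ and boundary $\sum_{i\in F}(-1)^{|\{l\in F:\,l<i\}|}\,(F\setminus\{i\})$, the sets outside the basis being omitted. Up to a shift by one, this is the relative chain complex of $(\Gamma_k,\Gamma_{k-1})$, where $\Gamma_k$ is the simplicial complex of those $F\subset\supp(\alpha)$ with $\kappa(\alpha-\e_F)\le k$.

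A \emph{triple} is an element $(E,\ell,\eps)$ with $E\subset[n]$, $1\le \ell<|E|$ and $\eps\in\{0,1\}$, and its \emph{degree} is $(a_E+\eps b,\ell+\eps)$. For $B\subset E\subset[n]$ and $\eps\in\{0,1\}$, the pair $(a_E-b,1+\eps)$ and the triple $(E,1,\eps)$ have the same degree. These pairs, triples and degrees will be called \emph{exceptional}.

\begin{theorem}\label{main}
For every ideal \eqref{ideal} and every field $\K$, the minimal multigraded free resolution of $\Rees(\I)$ is
$$
0\to\bF_{n+1}\stackrel{\Phi_{n+1}}{\longrightarrow}\bF_n\to\dots\to\bF_1\stackrel{\Phi_1}{\longrightarrow}S\stackrel{\Phi_0}{\longrightarrow}\Rees(\I)\to0,
$$
with
$$
\bF_p=\bigoplus_{(\alpha,k)}H_{p-1}\big(C(\alpha,k)\big)\otimes_\K S\big(-(\alpha+kb,k)\big)\ \oplus
\bigoplus_{(E,\ell,\eps)}S\big(-(a_E+\eps b,\ell+\eps)\big).
$$
The first sum is over the non-exceptional pairs with $\alpha\le a-b$ and $k\le r$, and the second one is over the non-exceptional triples with $|E|-1+\eps=p$.
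\end{theorem}

If $a_1=\dots=a_n=|b|=d$, one may pass to the bigrading used in \cite{CD15}. A pair then has bidegree $(|\alpha|,k)$, and a triple has bidegree $(d(|E|-\ell),\ell+\eps)$. The next result evaluates the homology in Theorem \ref{main}.

\begin{theorem}\label{closed}
Let $(\alpha,k)$ be a pair, and write $h_j=h_j(\alpha)$, $E_j=E_j(\alpha)$ and $J=\{j\in[k]:E_j\neq\emptyset\}$.
\begin{enumerate}
\item Suppose that $E_1,\dots,E_k$ are pairwise disjoint, as happens when $k\le d_i$ for all $i\in\supp(\alpha)$. Then $C(\alpha,k)$ is exact unless
\begin{enumerate}
\item[i)] $\supp(\alpha)=E_1\cup\dots\cup E_k$,
\item[ii)] $0\le h_j<|E_j|$ for all $j\in J$, and
\item[iii)] $h_k\geq0$, and $h_j<0$ for all $j\in[k-1]\setminus J$.
\end{enumerate}
If these conditions hold, $H_{p-1}(C(\alpha,k))\ne0$ for exactly one $p$, and
$$
p=\sum_{j\in J}(h_j+1)+\begin{cases}0&\text{if }k\in J,\\ 1&\text{if }k\notin J,\end{cases}
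\qquad
\dim_\K H_{p-1}=\prod_{j\in J}\binom{|E_j|-1}{h_j}.
$$
\item Suppose that $k\geq2$ and $\alpha\le a-b$, and let $\alpha'=\sum_{i\in B}\alpha_i\e_i$. Then $C(\alpha,k)$ is exact unless $\alpha=\alpha'+a_A$ for some $A\subset[n]\setminus B$. In that case $H_{p}(C(\alpha,k))\cong H_{p-|A|}(C(\alpha',k))$ for all $p$.
\end{enumerate}
\end{theorem}

We say that $\I$ is \emph{non-resonant} if $r\le d_i$ for all $i\in B$. For such an ideal, Theorem \ref{closed} gives every Betti number in closed form. By Lemma \ref{basic}, $\I$ is non-resonant in each of the following cases:
\begin{itemize}
\item The numbers $d_i$, $i\in B$, are all equal. This covers the curves of \cite{CD15}, the ideals of \cite{ST15,BST16} mentioned above, and every $b$ when $a_1=\dots=a_n$ is a prime.
\item The number $\theta=\sum_ib_i/a_i$ is different from $1$, and $d_i\geq n/|\theta-1|$ for all $i\in B$.
\end{itemize}

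To describe the maps, we start from a resolution $\bT$ of $\Rees(\I)$ of infinite rank, whose differential is given in \eqref{big}. In Sections \ref{GB} and \ref{minimal} we pair off most of the elements of a basis of $\bT$. This defines a weighted directed graph, as explained in Section \ref{morse}.

\begin{theorem}\label{maps}
The unpaired elements of homological degree $p$ form a basis of $\bF_p$, where $\bF_0=S$. For such an element $\xi$,
$$
\Phi_p(\xi)=\sum_{\xi'}\ \sum_{P:\,\xi\rightsquigarrow\xi'}\wt(P)\,\xi',
$$
where $\xi'$ runs over the basis of $\bF_{p-1}$ and $P$ over the finitely many directed paths from $\xi$ to $\xi'$. If $\I$ is non-resonant, the graph does not depend on $\K$ and each $\wt(P)$ is a monomial up to sign, so the minimal resolution is defined over $\Z$.
\end{theorem}

The two ends of the resolution have a simple description for all exponents. Part (1) below can also be deduced from \cite[Section 2]{LS21}; compare \cite[Theorem C]{Ram26}.

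\begin{corollary}\label{ends}$^{}$
\begin{enumerate}
\item The rank of $\bF_1$ is the total number of minimal elements of the sets $\kappa^{-1}(1),\dots,\kappa^{-1}(r)$, plus $\binom n2$ if $|B|\geq3$, or plus $\binom n2-1$ if $|B|=2$. The relation type of $\I$ is $r$.
\item The rank of $\bF_{n+1}$ is the total number of maximal elements of the sets $\kappa^{-1}(k)$, $3\le k\le r$.
\item $\Rees(\I)$ is Cohen--Macaulay if and only if $r=2$. This happens exactly when $2b_i\geq a_i$ for at least two indices $i$, or $|B|=2$ and $2b_i\le a_i$ for all $i$.
\end{enumerate}
\end{corollary}

In view of the plane case, one would like to remove the word ``non-resonant'' and have a formula for the Betti numbers in terms of $a$ and $b$ alone. Our last theorem shows that there is none, even for parametrizations. We denote by $\beta_{p,D}$ the number of summands $S(-D)$ in $\bF_p$.

\begin{theorem}\label{field}$^{}$
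\begin{enumerate}
\item If $|B|\le5$, the multigraded Betti numbers of $\Rees(\I)$ do not depend on $\K$.
\item Let $\Gamma$ be a simplicial complex on $[m]$ with $f\geq1$ facets, different from the full simplex. There are an ideal \eqref{ideal} with $a_1=\dots=a_n=|b|$ and a degree $D$ such that, for all $p$ and all $\K$,
$$
\beta_{p,D}=\dim_\K\widetilde H_{p-f-3}(\Gamma;\K).
$$
In particular, for every prime number there is such an ideal for which the ranks of the $\bF_p$ in that characteristic are not those in characteristic zero.
\end{enumerate}
\end{theorem}

The ideals constructed in the proof have many variables, and we leave the following open.

\begin{question}
What is the least $n$ for which the Betti numbers of $\Rees(\I)$ can depend on $\K$? Is it $6$?
\end{question}

\section{Quotients, remainders and the function $\kappa$}\label{arith}

We keep the notation $\theta=\sum_i b_i/a_i$, and set $\omega=a-b-\e_{[n]}\in\N^n$.

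\begin{lemma}\label{basic}$^{}$
\begin{enumerate}
\item[i)] For $F\subset\supp(\alpha)$ we have $h_j(\alpha-\e_F)=h_j(\alpha)-|F\cap E_j(\alpha)|$. Hence $F$ is in the basis of $C(\alpha,k)$ if and only if
\begin{equation}\label{cond}
|F\cap E_j(\alpha)|>h_j(\alpha)\ \text{ for }1\le j<k,\qquad |F\cap E_k(\alpha)|\le h_k(\alpha).
\end{equation}
\item[ii)] If $i\in E_j(\alpha)\cap E_{j'}(\alpha)$, then $d_i$ divides $j-j'$.
\item[iii)] $\kappa(\alpha)\geq2$ if and only if $\alpha\le\omega$. Moreover, $\kappa(\omega)=2$.
\item[iv)] $2\le r\le\lcm(d_1,\dots,d_n)$. If $\theta\ne1$, then also $r\le\lceil n/|\theta-1|\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items i) and ii) are immediate from the definitions. For iii), note that $h_1(\alpha)<0$ means that $\alpha_i+b_i<a_i$ for all $i$, and that $h_2(\omega)=|B|-2\geq0$.

Let $N=\lcm(d_1,\dots,d_n)$. We have $h_{j+N}(\alpha)=h_j(\alpha)+N(\theta-1)$ and $h_0(\alpha)\geq0$. If $\theta\geq1$, this gives $h_N(\alpha)\geq0$. If $\theta<1$, it shows that $h_{j+N}(\alpha)\geq0$ implies $h_j(\alpha)\geq0$. In both cases $r\le N$. If $\theta>1$, the last bound follows from $h_j(\alpha)>j(\theta-1)-n$. If $\theta<1$ and $\kappa(\alpha)=r$, then $\alpha\le\omega$, and so $0\le h_r(\alpha)<n-r(1-\theta)$.
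\end{proof}

Distinct pairs have distinct degrees. The same holds for triples, since $\eps$ can be recovered by reducing modulo $a_i$ the $i$-th coordinate of $a_E+\eps b$, for any $i\in B$. In particular, a pair or a triple is exceptional if and only if its degree is. A non-exceptional triple may still have the degree of a pair. The next lemma will show that this causes no cancellation in the resolution.

\begin{lemma}\label{nocancel}
If a non-exceptional triple $(E,\ell,\eps)$ has the same degree as the pair $(\alpha,k)$, then $H_{|E|-1+\eps}(C(\alpha,k))=0$.
\end{lemma}

\begin{proof}
We have $k=\ell+\eps$ and $\alpha=a_E-\ell b$. As $\alpha\geq0$, we get $B\subset E$, and hence $\ell\geq2$. Also $\supp(\alpha)\subset E$, and
\begin{equation}\label{hl}
h_\ell(\alpha-\e_F)=|E|-|F|-\ell\qquad\text{for }F\subset\supp(\alpha).
\end{equation}
This is negative when $|F|=|E|-1$. So if $\eps=0$, the complex $C(\alpha,k)$ is zero in degree $|E|-1$.

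If $\eps=1$, the only possible basis element of degree $|E|$ is $E$ itself. Suppose that it is one. Choose $s\in B$ and set $\gamma=\alpha-\e_{E\setminus\{s\}}$. For $1\le j<\ell$ we have $\gamma_i+jb_i<a_i$ for all $i$, so $h_j(\gamma)<0$. By \eqref{hl}, also $h_\ell(\gamma)<0$. Therefore $\ell<\kappa(\gamma)\le\kappa(\alpha-\e_E)=\ell+1$. This means that $E\setminus\{s\}$ is a basis element too, and so $E$ is not a cycle.
\end{proof}

\begin{lemma}\label{rtwo}
We have $r=2$ if and only if $2b_i\geq a_i$ for at least two indices $i$, or $|B|=2$ and $2b_i\le a_i$ for all $i$.
\end{lemma}

\begin{proof}
Under the first condition $\kappa(0)=2$, so $r=2$. Assume the second one, with $B=\{1,2\}$, and let $\kappa(\gamma)\geq3$. Then $\gamma\le\omega$ and, since $h_2(\gamma)<0$, we may suppose that $\gamma_2+2b_2<a_2$. For $j\geq2$ we get
$$
(\gamma_1+jb_1)/a_1<(j+1)/2,\qquad (\gamma_2+jb_2)/a_2<j/2 .
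$$
The integer parts of the left-hand sides add up to at most $j-1$. Hence $\kappa(\gamma)=\infty$, and again $r=2$.

Suppose now that both conditions fail. If $|B|\geq3$, put $\gamma_i=\max\{0,a_i-3b_i\}$ for three indices in $B$, and $\gamma_i=0$ for the others. Then $\gamma\le\omega$ and $h_3(\gamma)\geq0$. The inequality $\gamma_i+2b_i\geq a_i$ forces $2b_i\geq a_i$, so it holds for at most one $i$, and $h_2(\gamma)<0$. If $B=\{1,2\}$, we may assume that $2b_1>a_1$ and $2b_2<a_2$. Then $\gamma=(a_1-b_1-1,a_2-2b_2-1,0,\dots,0)$ has $h_1(\gamma)=h_2(\gamma)=-1$ and $h_3(\gamma)=0$. In both cases $\kappa(\gamma)=3$.
\end{proof}

\section{Matchings and free resolutions}\label{morse}

The material in this section is known; see \cite{Sko06,JW09} and \cite[Chapter 4]{Jon08}.

Consider a complex of graded free modules with a fixed homogeneous basis, and write its differential as $\partial\xi=\sum[\xi:\xi']\,\xi'$. A \emph{matching} is a set of disjoint couples $(\xi,\xi')$ of basis elements such that $[\xi:\xi']$ is a unit. Its \emph{graph} has the basis as set of vertices. For each matched couple there is an \emph{upward} arrow $\xi'\to\xi$ of weight $-[\xi:\xi']^{-1}$. For every other couple with $[\xi:\xi']\neq0$ there is a \emph{downward} arrow $\xi\to\xi'$ of weight $[\xi:\xi']$. The weight $\wt(P)$ of a directed path $P$ is the product of the weights of its arrows. The unmatched basis elements are called \emph{critical}, and the matching is \emph{acyclic} if its graph has no directed cycles.

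\begin{theorem}[\cite{Sko06,JW09}]\label{AMT}
Suppose that the matching is acyclic, and that only finitely many vertices can be reached from each vertex. Then the complex is homotopy equivalent, as a graded complex, to a free complex having the critical elements as a basis. In the latter, the coefficient of $\xi'$ in the boundary of $\xi$ is the sum of $\wt(P)$ over the directed paths $P$ from $\xi$ to $\xi'$.
\end{theorem}

We build acyclic matchings in two ways. First, suppose that the basis is divided into partially ordered \emph{blocks}, in such a way that $[\xi:\xi']\ne0$ only if the block of $\xi'$ is less than or equal to that of $\xi$. If we only match elements of the same block, then a path which leaves a block never returns to it. So the matching is acyclic as soon as it is acyclic on each block.

Second, suppose that a block is a family of finite sets, with $[G:G']=\pm1$ if $G'$ is obtained by removing one element from $G$, and $[G:G']=0$ otherwise. To \emph{toggle} $v$ is to match $G\cup\{v\}$ with $G$ whenever $v\notin G$, both sets belong to the family, and neither has been matched before.

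\begin{lemma}\label{toggle}
Any sequence of toggles gives an acyclic matching.
\end{lemma}

\begin{proof}
Two upward arrows are never consecutive, so upward and downward arrows alternate along a directed cycle. Among the toggles which produced the upward arrows of the cycle, let that of $v$ be the earliest. All the vertices of the cycle were unmatched just before it. Since the cycle inserts $v$, it also contains a downward arrow $G\cup\{v\}\to G$. But these two sets were matched with each other when $v$ was toggled, a contradiction.
\end{proof}

We now describe the complex to which this will be applied. Let $Q\subset\N^{n+1}$ be the set of degrees of the monomials of $S$. Then $\Rees(\I)$ has a $\K$-basis consisting of one monomial $m_D$ for each $D\in Q$. List the variables in the order $T_1,\dots,T_n,X_1,\dots,X_n,W$. We identify a set $G$ of variables with its product, and write $T_F=\{T_i:i\in F\}$. The \emph{squarefree divisor complex} of $D\in Q$ is
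$$
\Delta_D=\{G:\ D-\deg G\in Q\}=\{G:\ G\text{ divides a monomial of degree }D\}.
$$
Let $\bT$ be the free $S$-module with basis $[D,G]$, for $D\in Q$ and $G\in\Delta_D$. We give $[D,G]$ degree $D$ and homological degree $|G|$, and set
\begin{equation}\label{big}
\partial[D,G]=\sum_{v\in G}(-1)^{|\{v'\in G:\,v'\text{ precedes }v\}|}\Big([D,G\setminus\{v\}]-v\,[D-\deg v,G\setminus\{v\}]\Big).
\end{equation}
This is the Koszul complex of the elements $1\otimes\Phi_0(v)-v\otimes1$ on $S\otimes_\K\Rees(\I)$, with $[D,G]$ standing for $1\otimes m_{D-\deg G}$ times the exterior monomial indexed by $G$. These elements form a regular sequence with quotient $\Rees(\I)$. Hence $\bT$ is a graded free resolution of $\Rees(\I)$ over $S$.

\section{A Gr\"obner basis of $\ker(\Phi_0)$ and the divisor complexes}\label{GB}

Let $\prec$ be the lexicographic order with $W\succ X_n\succ\dots\succ X_1\succ T_1\succ\dots\succ T_n$. A monomial is \emph{standard} if it is the smallest one of its degree. As $\ker(\Phi_0)$ is spanned by the differences of monomials of equal degree, the standard monomials are those outside its initial ideal. The following is \cite[Proposition 2.1]{LS21} in our notation. We include a short proof.

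\begin{proposition}\label{initial}
The initial ideal of $\ker(\Phi_0)$ is generated by the monomials $T_i^{a_i}X_j$ with $i<j$, and $T^\alpha W^{\kappa(\alpha)}$ with $\kappa(\alpha)<\infty$.
\end{proposition}

\begin{proof}
The monomial $T_i^{a_i}X_j$ is the leading term of $T_i^{a_i}X_j-T_j^{a_j}X_i$. If $k=\kappa(\alpha)$ is finite, there is $c\in\N^n$ with $|c|=k$ and $a_ic_i\le\alpha_i+kb_i$ for all $i$. Then $T^\alpha W^k$ is the leading term of
\begin{equation}\label{binomial}
T^\alpha W^k-X^c\prod_{i}T_i^{\alpha_i+kb_i-a_ic_i}\in\ker(\Phi_0).
\end{equation}

Conversely, let $T^\alpha X^cW^k\succ T^{\alpha'}X^{c'}W^{k'}$ have the same degree. We may assume that they are coprime. Then $k'=0$ and $|c'|=|c|+k$. If $c_i'>0$ we have $c_i=0$, so $a_ic'_i\le\alpha_i+kb_i$ for all $i$. If $k>0$, it follows that $h_k(\alpha)\geq|c'|-k\geq0$, and $\kappa(\alpha)\le k$. If $k=0$, then $c$ and $c'$ are nonzero, and the largest index $j$ in the union of their supports lies in $\supp(c)$. Any $i\in\supp(c')$ satisfies $i<j$ and $\alpha_i\geq a_i$.
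\end{proof}

In particular, $T^\alpha W^k$ is standard if and only if $k<\kappa(\alpha)$, and $T_i^{a_i}W$ is never standard.

For $G\in\Delta_D$, let $\lambda(G)$ be the product of $G$ and the standard monomial of degree $D-\deg G$. It is a monomial of degree $D$, and $\lambda(G\setminus\{v\})\preceq\lambda(G)$. So $\Delta_D$ is divided into the blocks
$$
\cB_\lambda=\{G:\ G\text{ divides }\lambda\text{ and }\lambda/G\text{ is standard}\},\qquad \deg\lambda=D,
$$
ordered by $\prec$. We treat first the blocks in which some $X_i$ appears.

\begin{lemma}\label{withX}
Let $\lambda=T^\alpha X^cW^k$ with $c\neq0$. There is a sequence of at most three toggles which matches all of $\cB_\lambda$, unless
\begin{equation}\label{special}
\lambda=T^{a_A}X^{\e_{A'}}W^\eps,\qquad A,A'\neq\emptyset,\quad \max A<\min A',\quad \eps\in\{0,1\}.
\end{equation}
In that case it leaves exactly one critical set, of cardinality $|A|+|A'|-1+\eps$.
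\end{lemma}

\begin{proof}
Let $s$ and $t$ be the smallest and the largest elements of $\supp(c)$. For $G$ dividing $\lambda$, let $i(G)$ be the least $i$ such that $T_i^{a_i}$ divides $\lambda/G$, or $\infty$ if there is none.

Toggle $X_t$. The family $\cB_\lambda$ is closed under adding variables which divide $\lambda$. So the sets which remain are the $G\in\cB_\lambda$ such that $X_t\in G$ and $X_t\lambda/G$ is not standard. By Proposition \ref{initial}, these are the $G$ dividing $\lambda$ such that
\begin{equation}\label{left}
i(G)<t,\quad\text{and $\lambda/G$ involves neither $W$ nor any $X_j$ with $j>i(G)$.}
\end{equation}

Next toggle $X_s$. Adding or removing $X_s$ does not change $i(G)$, and it preserves \eqref{left} if $i(G)\geq s$. If $i(G)<s$, then \eqref{left} forces $X_s\in G$. Hence the sets which remain now are those with $i(G)<s$ and $\lambda/G\in R$. There are none unless $X^cW^k$ is squarefree. In that case they consist of the variables of $X^cW^k$ together with $T_F$, where $F\subset\supp(\alpha)$ satisfies
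\begin{equation}\label{ci}
T^{\alpha-\e_F}\in\langle T_i^{a_i}:\ i<s\rangle.
\end{equation}

Let $A=\{i<s:\alpha_i=a_i\}$. If $\alpha\neq a_A$, let $l$ be the least element of $\supp(\alpha)\setminus A$. Condition \eqref{ci} does not depend on whether $l\in F$, so toggling $T_l$ matches everything. If $\alpha=a_A$, then \eqref{ci} says that $F$ is a proper subset of $A$. There is no such $F$ if $A=\emptyset$. Otherwise we toggle $T_{\min A}$, and only $F=A\setminus\{\min A\}$ is left.
\end{proof}

The monomials \eqref{special} correspond bijectively to the triples, through $E=A\cup A'$ and $\ell=|A'|$. The degree of $\lambda$ is that of the triple, and the critical set has $|E|-1+\eps$ elements.

\begin{lemma}\label{withoutX}
Let $\lambda=T^\alpha W^k$ with $k\geq1$. Then $\cB_\lambda$ splits into two blocks $\cB^-_\lambda<\cB^+_\lambda$ such that toggling $W$ matches all of $\cB_\lambda^+$, while $\cB_\lambda^-$, with the coefficients given by \eqref{big}, is the complex $C(\alpha,k)$ with its homological degrees raised by one.
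\end{lemma}

\begin{proof}
For $F\subset\supp(\alpha)$, the set $T_F$ is in $\cB_\lambda$ if and only if $\kappa(\alpha-\e_F)>k$, and $T_F\cup\{W\}$ is in $\cB_\lambda$ if and only if $\kappa(\alpha-\e_F)\geq k$. Let $\cB^+_\lambda$ consist of the sets of both kinds with $\kappa(\alpha-\e_F)>k$, and $\cB_\lambda^-$ of the sets $T_F\cup\{W\}$ with $\kappa(\alpha-\e_F)=k$. Removing an element from $F$ cannot increase $\kappa(\alpha-\e_F)$, so the blocks are correctly ordered. The signs agree with those of $C(\alpha,k)$ because $W$ is the last variable in the list.
\end{proof}

In the exceptional degrees we do not use the blocks $\cB_\lambda$.

\begin{lemma}\label{exceptional}
Let $D$ be an exceptional degree, and let $s,t$ be the two smallest elements of $B$. Then toggling $T_s$ and then $T_t$ matches all of $\Delta_D$.
\end{lemma}

\begin{proof}
Let $B\subset E$. The monomials of degree $(a_E,1)$ are $T^{a_E-b}W$ and $T^{a_{E\setminus\{i\}}}X_i$, $i\in E$. So $\Delta_{(a_E,1)}$ consists of the subsets of $T_E\cup\{W\}$ and of the sets $T_{E\setminus\{i\}}\cup\{X_i\}$. After toggling $T_s$ there remain the sets $T_F\cup\{X_s\}$ with $F\subset E\setminus\{s\}$, and toggling $T_t$ matches them.

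The monomials of degree $(a_E+b,2)$ are the products of the previous ones by $W$, and $T^{a_{E\setminus\{i,j\}}+b}X_iX_j$ for $i\ne j$ in $E$. Their sets of variables are
$$
T_E\cup\{W\},\qquad T_{E\setminus\{i\}}\cup\{X_i,W\},\qquad T_{(E\setminus\{i,j\})\cup B}\cup\{X_i,X_j\}.
$$
The only one which does not contain $T_s$ is $T_{E\setminus\{s\}}\cup\{X_s,W\}$. A subset of it which misses $X_s$ lies in $T_E\cup\{W\}$, and a subset which misses $W$ lies in the face $T_E\cup\{X_s,X_t\}$. So after toggling $T_s$ there remain exactly the sets $T_F\cup\{X_s,W\}$ with $F\subset E\setminus\{s\}$, and toggling $T_t$ matches them.
\end{proof}

\section{Minimal generators of the syzygy modules}\label{minimal}

It remains to deal with the complexes $C(\alpha,k)$. We call an acyclic matching on a basis of $C(\alpha,k)$ \emph{optimal} if the complex produced by Theorem \ref{AMT} has zero differential. The number of critical elements of degree $p$ is then $\dim_\K H_p(C(\alpha,k))$. An acyclic matching whose critical elements all have the same homological degree is optimal.

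\begin{proof}[Proof of Theorem \ref{closed}]
(1) The assertion about disjointness follows from Lemma \ref{basic}-ii). We use the description \eqref{cond} of the basis. If i) fails, toggling an element of $\supp(\alpha)$ which lies in none of $E_1,\dots,E_k$ matches everything. If iii) fails, the basis is empty. Assume that i) and iii) hold. Then $F\mapsto(F\cap E_j)_{j\in J}$ identifies the basis with the product over $j\in J$ of the families
$$
\{F_j\subset E_j:\ |F_j|>h_j\}\quad\text{if }j<k,\qquad \{F_k\subset E_k:\ |F_k|\le h_k\}\quad\text{if }j=k.
$$
Toggle successively the elements $\min E_j$, $j\in J$. Each toggle acts on one factor only. For $j<k$ it leaves the subsets of $E_j$ with $h_j+1$ elements which contain $\min E_j$. For $j=k$ it leaves the subsets of $E_k$ with $h_k$ elements which do not contain $\min E_k$. In both cases their number is $\binom{|E_j|-1}{h_j}$ if $0\le h_j<|E_j|$, and zero otherwise. All the critical sets have $p-1$ elements, with $p$ as in the statement. So the matching is optimal, and the claim follows.

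(2) If $0<\alpha_i<a_i$ for some $i\notin B$, then $i$ lies in no $E_j$, and toggling $i$ matches everything. Otherwise $\alpha=\alpha'+a_A$ with $A\cap B=\emptyset$. If $F$ does not contain $A$, then $\kappa(\alpha-\e_F)=1\ne k$. If $F=F'\cup A$ with $F'\subset\supp(\alpha')$, then $\kappa(\alpha-\e_F)=\kappa(\alpha'-\e_{F'})$. Hence $F'\mapsto\pm(F'\cup A)$, with suitable signs, is an isomorphism from $C(\alpha',k)$ to $C(\alpha,k)$ which raises degrees by $|A|$.
\end{proof}

\begin{lemma}\label{optimal}
Every $C(\alpha,k)$ has a basis with an optimal matching, and there are no critical elements unless $\alpha\le a-b$ and $k\le r$. If $\I$ is non-resonant, one can take the original basis and a sequence of toggles which does not depend on $\K$.
\end{lemma}

\begin{proof}
If $k>r$ the complex is zero. If $\alpha_i>a_i-b_i$, then $\kappa(\alpha-\e_F)=1$ for all $F$, and toggling $i$ matches everything. If $\I$ is non-resonant, the remaining pairs are covered by the toggles in the proof of Theorem \ref{closed}: part (1) applies if $k=1$ or $\supp(\alpha)\subset B$, and part (2) reduces the other cases to the latter.

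For a general pair, choose in each degree a basis of the boundaries, and extend it to a basis of the cycles. Complete it with one preimage of each boundary chosen in the degree below, and match these preimages with their images. The graph has no downward arrows, so this matching is acyclic and optimal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{maps}]
We divide the basis of $\bT$ into blocks. For $D$ exceptional, $\Delta_D$ is a single block. For the other degrees we take the $\cB_\lambda$, subdivided as in Lemma \ref{withoutX} when that lemma applies. Blocks of different degrees are compared through the componentwise order of $\N^{n+1}$, and blocks of the same degree as in Section \ref{GB}. By \eqref{big}, the differential respects this order. We match the blocks as follows:
\begin{itemize}
\item In an exceptional degree we use Lemma \ref{exceptional}.
\item If $\lambda\in R$, then $\cB_\lambda$ consists of all the sets dividing $\lambda$. If $\lambda\neq1$, we match them all by toggling the first variable of $\lambda$.
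\item If $\lambda$ involves some $X_i$, we use Lemma \ref{withX}.
\item If $\lambda=T^\alpha W^k$ with $k\geq1$, we toggle $W$ in $\cB^+_\lambda$. In $\cB_\lambda^-$ we use the basis and the matching of Lemma \ref{optimal}.
\end{itemize}
After a $\K$-linear change of basis inside a block, the differential still respects the order of the blocks. So the matching is acyclic. A path starting in degree $D$ stays among the finitely many basis elements of degree at most $D$. By Theorem \ref{AMT} we obtain a graded free resolution of $\Rees(\I)$, with maps as in Theorem \ref{maps}. Its basis consists of
\begin{enumerate}
\item[a)] the element $[0,\emptyset]$, which is the only one in homological degree $0$;
\item[b)] for each non-exceptional triple, one element in homological degree $|E|-1+\eps$;
\item[c)] for each non-exceptional pair and each $p$, $\dim_\K H_{p-1}(C(\alpha,k))$ elements in homological degree $p$.
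\end{enumerate}
Its modules are therefore those of Theorem \ref{main}.

To prove that this resolution is minimal, we must show that the coefficient of $\xi'$ in the boundary of $\xi$ is zero whenever $\xi$ and $\xi'$ are critical and have the same degree $D$. All the paths from $\xi$ to $\xi'$ then stay in degree $D$. There is at most one triple and at most one pair $(\alpha,k)$ of degree $D$, and neither has degree $0$. This leaves three cases.

If $\xi$ and $\xi'$ are both of type c), they lie in the same block, and so do all the paths between them. The coefficient vanishes because the matching on $C(\alpha,k)$ is optimal.

Suppose that $\xi$ is of type b) and $\xi'$ of type c). The monomial $T^\alpha W^k$ is the largest one of degree $D=(\alpha+kb,k)$, since all the others have a smaller exponent in $W$. So the block of $\xi'$ is strictly greater than that of $\xi$, and there is no path from $\xi$ to $\xi'$.

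Finally, suppose that $\xi$ is of type c) and $\xi'$ is attached to the triple $(E,\ell,\eps)$. Then $\xi$ has homological degree $|E|+\eps$, which means that $H_{|E|-1+\eps}(C(\alpha,k))\neq0$. By Lemma \ref{nocancel}, this case does not occur.

Hence the resolution is minimal. If $\I$ is non-resonant, no change of basis is made and only toggles are used, so every arrow has weight $\pm1$ or plus or minus a variable. This gives the last assertion of Theorem \ref{maps}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ends}]
(1) The space $H_0(C(\alpha,k))$ has dimension at most one. It is nonzero exactly when $\emptyset$ is in the basis and no singleton is, that is, when $\alpha$ is minimal in $\kappa^{-1}(k)$. This never happens for an exceptional pair, since $a_E-b$ is a non-minimal element of $\kappa^{-1}(1)$ when $B\subset E$. The triples contributing to $\bF_1$ are the $(E,1,0)$ with $|E|=2$ and $E\neq B$.

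(2) No triple contributes to $\bF_{n+1}$. The space $H_n(C(\alpha,k))$ has dimension at most one, and it is nonzero exactly when $\alpha-\e_{[n]}$ is a maximal element of $\kappa^{-1}(k)$. By Lemma \ref{basic}-iii) there is no such element for $k=1$. For $k=2$ the only one is $\omega$, which gives the exceptional pair $(a-b,2)$. Pairs with $k\geq3$ are not exceptional.

(3) As $\dim S=2n+1$ and $\dim\Rees(\I)=n+1$, the Rees Algebra is Cohen--Macaulay if and only if $\bF_{n+1}=0$. The sets $\kappa^{-1}(k)$ are finite for $k\geq2$, so by (2) this is equivalent to $r=2$. Now apply Lemma \ref{rtwo}.
\end{proof}

\section{Dependence on the field}\label{char}

The complexes $C(\alpha,k)$ are defined over $\Z$. By Theorem \ref{main}, the Betti numbers depend on $\K$ only through the torsion in their integral homology.

\begin{proof}[Proof of Theorem \ref{field} (1)]
A simplicial complex $\Gamma'$ on a set of five elements has torsion-free integral homology (compare \cite{RY26}). Indeed, this is clear in dimensions $i\le0$. For $i\geq1$, Alexander duality identifies $\widetilde H_i(\Gamma';\Z)$ with the group $\widetilde H^{2-i}$ of the dual complex, and cohomology groups of dimension at most one are free.

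By Theorem \ref{closed} we may assume that $\supp(\alpha)\subset B$, and we may also assume that $h_k(\alpha)\geq0$. Let
$$
\Sigma=\{F\subset\supp(\alpha):\ |F\cap E_k(\alpha)|\le h_k(\alpha)\},\qquad \Gamma'=\Sigma\cap\Gamma_{k-1}.
$$
By \eqref{cond}, $C(\alpha,k)$ is a shift of the chain complex of $(\Sigma,\Gamma')$. The complex $\Sigma$ is a cone or a skeleton of a simplex, so its reduced homology vanishes below its dimension. For $i<\dim\Sigma$, the group $H_i(\Sigma,\Gamma';\Z)$ therefore embeds in $\widetilde H_{i-1}(\Gamma';\Z)$. For $i=\dim\Sigma$ it is a subgroup of a group of chains. In both cases it is torsion-free.
\end{proof}

For the second part we need more than \eqref{cond}: we must prescribe the sets $E_j(\alpha)$ for some values of $j$, and keep control of all the other values. The sets will be prescribed with the Chinese Remainder Theorem, and the numbers $h_j(\alpha)$ will be adjusted by adding variables.

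\begin{proof}[Proof of Theorem \ref{field} (2)]
Let $N_1,\dots,N_f$ be the complements in $[m]$ of the facets of $\Gamma$. They are nonempty, and a subset of $[m]$ is a non-face of $\Gamma$ if and only if it meets all of them. Choose distinct primes $\pi_1,\dots,\pi_m>3m+1$, and set
$$
g(j)=\sum_{i=1}^m\Big\lfloor\frac{j+1}{\pi_i}\Big\rfloor .
$$
Put $j_0=0$, and choose integers $j_1<\dots<j_f$ with $j_s-j_{s-1}>2\max_i\pi_i$ and
$$
j_s+1\equiv\begin{cases}0&\text{if }i\in N_s,\\ m+1&\text{if }i\notin N_s\end{cases}\pmod{\pi_i}.
$$
Then no $\pi_i$ divides $j+1$ when $1\le j\le 2m$, or when $j_s-m\le j\le j_s+2m$ and $j\neq j_s$ for some $s\geq1$. It follows that
\begin{equation}\label{slow}
g(j)-g(j_s)<j-j_s\qquad\text{for }0\le s\le f\text{ and }j>j_s .
\end{equation}
Indeed, the left-hand side is zero if $j-j_s\le2m$, and it is always at most $(j-j_s)/3+m$.

Set $t_s=j_s-|N_s|$ for $1\le s\le f$, and $k=t_{f+1}=j_f+1$. For $1\le s\le f+1$ let
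$$
n_s=(t_s-j_{s-1})-\big(g(t_s)-g(j_{s-1})\big).
$$
By \eqref{slow} these numbers are positive, and their sum is at most $k$. Let $d\geq2k$ be a multiple of $\pi_1\cdots\pi_m$, and put $n_0=d-\sum_id/\pi_i-\sum_{s\geq1}n_s$. We have $n_0\geq2d/3-k>0$.

Now let $[n]$ be the disjoint union of $[m]$ and of sets $P_0,\dots,P_{f+1}$ with $|P_s|=n_s$. Take $a_i=d$ for all $i$, and
$$
(b_i,\alpha_i)=\begin{cases}
(d/\pi_i,\ d/\pi_i)&\text{if }i\in[m],\\
(1,\ d-t_s)&\text{if }i\in P_s,\ s\geq1,\\
(1,\ 0)&\text{if }i\in P_0.
\end{cases}
$$
Then $|b|=d$, and for $0\le j\le k$ we have
$$
h_j:=h_j(\alpha)=g(j)-j+\sum_{s\geq 1,\ t_s\le j}n_s .
$$
In particular $h_{j_0}=0$. Suppose that $h_{j_{s-1}}=0$. By \eqref{slow} we get $h_j<0$ for $j_{s-1}<j<t_s$, and $h_{t_s}=0$ by the choice of $n_s$. If $s\le f$, the function $g$ is constant on $[t_s,j_s-1]$ and increases by $|N_s|$ at $j_s$. Hence $h_j=t_s-j<0$ for $t_s<j<j_s$, and $h_{j_s}=0$. So for $1\le j\le k$ the number $h_j$ is zero if $j$ is one of the $t_s$ or $j_s$, and negative otherwise. Moreover,
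$$
E_{t_s}(\alpha)=P_s,\qquad E_{j_s}(\alpha)=N_s .
$$

By \eqref{cond}, the basis of $C(\alpha,k)$ consists of the subsets of $[m]\cup P_1\cup\dots\cup P_f$ which meet each of $N_1,\dots,N_f,P_1,\dots,P_f$. Therefore $C(\alpha,k)$ is a tensor product of $f+1$ complexes. One is spanned by the non-faces of $\Gamma$, and its homology in degree $p$ is $\widetilde H_{p-2}(\Gamma;\K)$. Each of the others is spanned by the nonempty subsets of some $P_s$, and has homology $\K$, concentrated in degree one. We conclude that
$$
H_{p-1}\big(C(\alpha,k)\big)\cong\widetilde H_{p-f-3}(\Gamma;\K).
$$
The first coordinate of $D=(\alpha+kb,k)$ is $(k+1)d/\pi_1>2d$. So $D$ is not the degree of a triple, and in particular it is not exceptional. Theorem \ref{main} now gives the formula for $\beta_{p,D}$.

For the last assertion, take $\Gamma$ with $\pi$-torsion in its homology, $\pi$ being the given prime. By the Universal Coefficient Theorem, no multigraded Betti number is smaller in characteristic $\pi$ than in characteristic zero, and some $\beta_{p,D}$ is strictly larger.
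\end{proof}

\section{Further examples}\label{examples}

For computations it is useful to consider the ideals $L_k=\langle T^\gamma:\kappa(\gamma)\le k\rangle\subset R$, with $L_0=0$. The complex $C(\alpha,k)$ is the part of degree $\alpha$ of the Koszul complex of $L_k/L_{k-1}$, so
$$
H_p\big(C(\alpha,k)\big)=\Tor_p^R(L_k/L_{k-1},\K)_\alpha .
$$

We begin with plane curves. Let $a=(d,d)$ and $b=(d-u,u)$, with $u<d/2$ and $\gcd(u,d)=1$. For $1\le j<d$, let $\rho_j$ be the remainder of $ju$ modulo $d$. Then $h_j(\gamma)\geq0$ if and only if $\gamma_1\geq\rho_j$ or $\gamma_2\geq d-\rho_j$. Hence $L_d=R$, and for $1\le k<d$,
$$
L_k=\langle T_1^{x_k},T_2^{y_k}\rangle,\qquad x_k=\min_{j\le k}\rho_j,\quad y_k=\min_{j\le k}(d-\rho_j).
$$
By the classical theory of continued fractions, the distinct values of $(x_k,y_k)$ go from $(u,d-u)$ to $(1,1)$ by subtracting each time the smaller entry from the larger one. This is the slow Euclidean sequence of \cite{CD15}. So $L_k\neq L_{k-1}$ for exactly $q$ values of $k\geq2$, where $q$ is the sum of the quotients in the Euclidean Algorithm for $(d-u,u)$. Each of these modules $L_k/L_{k-1}$ has Betti numbers $(1,2,1)$, and $L_1$ has Betti numbers $(2,1)$. Both triples are exceptional, and the two exceptional pairs remove one summand from $\bF_2$ and one from $\bF_3$. We obtain
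$$
0\to S^{q-1}\to S^{2q}\to S^{q+2}\to S\to\Rees(\I)\to0,
$$
in agreement with \cite[Theorem 2.1]{CD15}.

Next we return to the surface of the Introduction, with $a=(7,7,7)$ and $b=(1,2,4)$. For $1\le j\le6$, let $\rho_j\in\N^3$ be the remainder of $-jb$ modulo $7$. If all the $\alpha_i$ are smaller than $7$, then $h_j(\alpha)$ is $h_j(0)$ plus the number of indices $i$ with $\alpha_i\geq(\rho_j)_i$. From this we get the following table, in which $L_7=R$.
$$
\begin{array}{c|c|c|l|c}
j&\rho_j&h_j(0)&\text{generators of }L_j/L_{j-1}&\text{Betti numbers of }L_j/L_{j-1}\\ \hline
1&(6,5,3)&-1&T_1^6,\ T_2^5,\ T_3^3&(3,3,1,0)\\
2&(5,3,6)&-1&T_1^5,\ T_2^3&(2,5,4,1)\\
3&(4,1,2)&-2&T_1^4T_2,\ T_1^4T_3^2,\ T_2T_3^2&(3,8,6,1)\\
4&(3,6,5)&-1&T_1^3&(1,6,8,3)\\
5&(2,4,1)&-2&T_1^2T_3&(1,4,5,2)\\
6&(1,2,4)&-2&T_1T_2^2&(1,4,5,2)\\
7&&0&1&(1,6,9,4)
\end{array}
$$
The fourth column gives the twelve binomials of the Introduction, through \eqref{binomial}. The last column is obtained from Theorem \ref{closed}. For instance, for $\alpha=(4,1,2)$ and $k=3$ we have $J=\{3\}$, $E_3=\{1,2,3\}$, $h_1=h_2=-1$ and $h_3=1$, so this pair gives $\binom21=2$ summands of $\bF_2$, of bidegree $(7,3)$. The exceptional pairs are $((6,5,3),1)$ and $((6,5,3),2)$, and they account for the last nonzero entry in each of the first two rows. The eight non-exceptional triples add three summands to $\bF_1$, four to $\bF_2$ and one to $\bF_3$. This yields \eqref{seven}.

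Finally, let $\I=\langle T_1^n,\dots,T_n^n,\,T_1\cdots T_n\rangle$ with $n\geq3$. For $1\le j<n$ and $\gamma$ with entries smaller than $n$, we have $h_j(\gamma)=|\{i:\gamma_i\geq n-j\}|-j$, and $r=\kappa(0)=n$. The minimal elements of $\kappa^{-1}(k)$ are the vectors $(n-k)\e_U$ with $|U|=k$. For $3\le k\le n$, its maximal elements are the permutations of $(n-2,\dots,n-k+1,n-k,\dots,n-k)$, where $n-k$ appears $n-k+2$ times. By Corollary \ref{ends},
$$
\operatorname{rank}\bF_1=2^n-1+\binom n2,\qquad \operatorname{rank}\bF_{n+1}=\sum_{j=2}^{n-1}\frac{n!}{j!}.
$$
So the last Betti number grows like $(e-2)\,n!$ in this family.

\end{document}
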